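\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[Daugavet property and $L$-embedded spaces]{Daugavet property and
tensor products of $L$-embedded spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Rueda Zoca's theorem that
$X\pten Y$ has the Daugavet property whenever $X$ is a separable
$L$-embedded space with the Daugavet property, $Y\neq\{0\}$, and $X^{**}$
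or $Y$ has the metric approximation property. The proof does not use
separability, and the approximation property may be imposed on $X$ instead
of $X^{**}$.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} when
\[
\|I+T\|=1+\|T\|
\]
for all operators $T:X\longrightarrow X$ of rank one. The basic examples are
$\mathcal C([0,1])$ and $L_1([0,1])$, and the geometric theory of the
property was developed in \cite{kssw,shv}.

Its behaviour under tensor products was asked about by D.~Werner
\cite[Section 6]{wer}. For the projective tensor product $X\pten Y$, it is
not enough that one factor has the property \cite{kkw}, and S.~Hamad has
recently shown that two factors are not enough either \cite{ham}. In the
positive direction, A.~Rueda Zoca proved that $X\pten Y$ has the Daugavet
property if $X$ is a separable $L$-embedded space with that property,
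$Y\neq\{0\}$, and $X^{**}$ or $Y$ has the metric approximation property
\cite[Theorem 3.7]{rz}. He removed separability for preduals of
$JBW^*$-triples \cite[Proposition 3.8]{rz} and asked whether it can always
be removed \cite[Question 1]{rz}.

The proof in \cite{rz} first shows that a separable space $X$ with the
Daugavet property has many \emph{$L$-orthogonal} elements, that is, elements
$u\in S_{X^{**}}$ with $\|x+u\|=\|x\|+1$ for all $x\in X$. This rests on the
Godefroy--Kalton theory of the ball topology \cite{gk} and on Shvydkoy's
description of the Daugavet property by weakly open sets \cite{shv}. These
elements are then carried to the tensor product by means of ideals and of
the isometric inclusion $X^{**}\pten Y\subseteq (X\pten Y)^{**}$ from
\cite{llr}. G.~L\'opez-P\'erez and Rueda Zoca \cite[Theorem 4.2]{lr}
shortened the second step, still using that inclusion, and reached density
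character $\omega_1$ by a transfinite construction. They also showed that,
under the continuum hypothesis, larger spaces with the Daugavet property may
have no $L$-orthogonal element. The introduction of \cite{qll} mentions
further recent work on tensor products of $L$-embedded spaces, based on
finite-rank norming and local reflexivity. We have not seen that work, so we
claim no priority for the non-separable statement. Our purpose is the proof.

The main observation is that $L$-orthogonal elements do not have to be
constructed. Suppose that $X^{**}=X\oplus_1Z$ and that a functional attains
its norm at some point of $B_{X^{**}}$ \emph{outside $X$}. Then it also
attains its norm at the normalised $Z$-component of that point. To find a
point outside $X$, any maximising sequence without weak cluster points will
do, and the Daugavet property provides one (Proposition~\ref{prop:singular}).
For the second step we apply the $L$-projection to the coefficients of a
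representation of a tensor with a fixed number of terms
(Lemma~\ref{lem:tensor}). Together these give Theorem~\ref{thm:main}, which
contains the tensor product results of \cite{rz,lr} quoted above and answers
the question from \cite{rz} affirmatively. Besides the description of the
Daugavet property by slices, we use only the theorems of Hahn--Banach,
Alaoglu, Goldstine and Mazur.

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:main}
contains the whole proof, and Section~\ref{sec:remarks} collects some
complements which the proof does not need.

\section{Notation and preliminaries}\label{sec:notation}

As in \cite{rz}, scalars are real. We write $B_X$ and $S_X$ for the closed
unit ball and the unit sphere of $X$, and $\co$ for the convex hull. A
\emph{slice} of $B_X$ is a non-empty intersection of $B_X$ with an open
half-space. It can be written as $\{x\in B_X: f(x)>1-\alpha\}$ with
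$f\in S_{X^*}$ and $\alpha>0$.

The space $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus_1Z$ for some subspace
$Z$; see \cite[Chapter IV]{hww}. In that case $P$ denotes the projection of
$X^{**}$ onto $X$ with kernel $Z$, so that
\begin{equation}\label{eq:L}
\|v\|=\|Pv\|+\|v-Pv\|\qquad(v\in X^{**}).
\end{equation}

The space $X\pten Y$ is the completion of $X\otimes Y$ under the norm
\[
\|w\|=\inf\Big\{\sum_{i=1}^r\|e_i\| :\ w=\sum_{i=1}^re_i\otimes d_i,\
e_i\in X,\ d_i\in B_Y\Big\},
\]
and its dual is the space of bounded bilinear forms on $X\times Y$. For
$w=\sum_i e_i\otimes d_i$ and $\varphi\in Y^*$ we put
$w(\varphi):=\sum_i\varphi(d_i)e_i\in X$.

The \emph{metric approximation property} (MAP) has its standard meaning
\cite{rya}, which is the one required by the results invoked in \cite{rz}:
the identity is the pointwise limit of a net $(R_s)$ of finite-rank operators
of norm at most one. If $X$ is $L$-embedded and $X^{**}$ has the MAP, then
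the operators $PR_s|_X$ show that $X$ has the MAP.

Finally, we recall the usual reformulation of the Daugavet property.

\begin{theorem}[{\cite[Lemmas 2.1 and 2.2]{kssw}}]\label{thm:slices}
A Banach space $X$ has the Daugavet property if and only if
$\sup_{x\in S}\|e+x\|=2$ for every $e\in S_X$ and every slice $S$ of $B_X$.
\end{theorem}

\section{The Daugavet property in $L$-embedded spaces and tensor products}
\label{sec:main}

We start with a well-known fact from \cite[Section 2]{kssw}, whose proof we
repeat for the reader's convenience.

\begin{lemma}\label{lem:finite}
Let $X$ have the Daugavet property, let $F\subseteq X$ be finite and let
$\eps>0$. Every slice $S$ of $B_X$ contains a slice $S'$ such that
$\|a+x\|>\|a\|+1-\eps$ for all $a\in F$ and $x\in S'$.
\end{lemma}

\begin{proof}
Treating the points of $F$ one after another, we may assume that $F=\{te\}$
with $e\in S_X$ and $t\geq0$. Write $S=\{x\in B_X:f(x)>1-\alpha\}$ with
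$\|f\|=1$, and let $\delta>0$ be small. By Theorem~\ref{thm:slices} there are
$x_0\in B_X$ and $g\in S_{X^*}$ with $f(x_0)>1-\delta$ and
$g(e+x_0)>2-\delta$. Thus $g(e)>1-\delta$ and $g(x_0)>1-\delta$. The set
$S':=\{x\in B_X:(f+g)(x)>2-2\delta\}$ contains $x_0$, so it is a slice. Each
$x\in S'$ satisfies $f(x)>1-2\delta$ and
$\|te+x\|\geq g(te+x)>t+1-(t+2)\delta$. Hence $S'$ works as soon as
$2\delta\leq\alpha$ and $(t+2)\delta\leq\eps$.
\end{proof}

The next proposition replaces the construction of $L$-orthogonal elements.
The sequence in its proof is a variant of the $\ell_1$-sequence of
\cite[Theorem 2.9]{kssw}. For an earlier link between $\ell_1$-sequences and
the summand $Z$, see \cite{pfi}.

\begin{proposition}\label{prop:singular}
Let $X$ have the Daugavet property and assume that $X^{**}=X\oplus_1Z$. For
every $f\in S_{X^*}$ there is $u\in S_Z$ with $u(f)=1$.
\end{proposition}

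\begin{proof}
Choose $x_n\in B_X$ recursively, applying Lemma~\ref{lem:finite} with
$\eps=2^{-n-1}$ to the finite symmetric set of sums $\sum_{k<n}\pm x_k$, so
that
\begin{equation}\label{eq:signs}
f(x_n)>1-\frac1n\qquad\text{and}\qquad
\Big\|\sum_{k=1}^n\pm x_k\Big\|>n-\frac12
\end{equation}
for all $n$ and all choices of signs. Let $v\in B_{X^{**}}$ be a weak-star
cluster point of $(x_n)$. Then $v(f)=1$.

We claim that $v\notin X$. Otherwise, Mazur's theorem gives $n<m$ and points
$a\in\co\{x_1,\ldots,x_n\}$ and $b\in\co\{x_{n+1},\ldots,x_m\}$, both at
distance less than $1/2$ from $v$. Take $g\in S_{X^*}$ norming
$x_1+\cdots+x_n-x_{n+1}-\cdots-x_m$. By \eqref{eq:signs}, $g(x_k)>1/2$ for
$k\leq n$ and $g(x_k)<-1/2$ for $n<k\leq m$. So $\|a-b\|\geq g(a-b)>1$, a
contradiction.

Therefore $v-Pv\neq0$. By \eqref{eq:L},
\[
1=f(Pv)+(v-Pv)(f)\leq\|Pv\|+\|v-Pv\|\leq1,
\]
which forces $(v-Pv)(f)=\|v-Pv\|$. Take $u:=(v-Pv)/\|v-Pv\|$.
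\end{proof}

We now turn to tensor products. The idea that $u\otimes y$ is $L$-orthogonal
to $X\pten Y$ for $u\in S_Z$ and $y\in S_Y$ comes from
\cite[Section 4]{llr}. We prove the inequality we need directly. The passage
to finitely many coefficients is in the spirit of Dean's approach to local
reflexivity \cite{dean}.

\begin{lemma}\label{lem:tensor}
Assume that $X^{**}=X\oplus_1Z$ and that $X$ or $Y$ has the MAP. If the
weak-star closure of a set $A\subseteq X$ contains a point $u\in S_Z$, then
\[
\sup_{x\in A}\|z+x\otimes y\|\geq\|z\|+1\qquad(z\in X\pten Y,\ y\in S_Y).
\]
\end{lemma}

\begin{proof}
By density we may take $z\in X\otimes Y$. Let $c$ be a real number larger
than the supremum, and let $\eps>0$. Composing a bilinear form which norms
$z$ with a finite-rank contraction given by the MAP, we get a form
$T=\sum_{k=1}^nf_k\otimes\varphi_k$, where $f_k\in X^*$ and
$\varphi_k\in Y^*$, with $\|T\|\leq1$ and $T(z)>\|z\|-\eps$. Pick
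$\varphi_0\in S_{Y^*}$ with $\varphi_0(y)=1$, and put
$q:=(\varphi_0,\ldots,\varphi_n):Y\longrightarrow\mathbb R^{n+1}$.

In the finite-dimensional space $q(Y)$, the closure of $q(B_Y)$ is compact
and lies in the interior of $(1+\eps)q(B_Y)$. So there are
$b_1,\ldots,b_m\in(1+\eps)B_Y$ with
$q(B_Y)\subseteq\co\{q(b_1),\ldots,q(b_m)\}$.

Given $x\in A$, write $z+x\otimes y=\sum_ie_i\otimes d_i$ with $d_i\in B_Y$
and $\sum_i\|e_i\|<c$. Write each $q(d_i)$ as a convex combination
$\sum_j\lambda_{ij}q(b_j)$ and set $a_j:=\sum_i\lambda_{ij}e_i$. Then
\begin{equation}\label{eq:rep}
\sum_{j=1}^m\|a_j\|\leq c,\qquad
z(\varphi_k)+\varphi_k(y)\,x=\sum_{j=1}^m\varphi_k(b_j)\,a_j
\quad(0\leq k\leq n).
\end{equation}
The points $b_j$ do not depend on $x$. Letting $x$ tend weak-star to $u$ and
using Alaoglu's theorem, we obtain $a_1,\ldots,a_m\in X^{**}$ which satisfy
\eqref{eq:rep} with $u$ in place of $x$.

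Applying $P$ to these equations gives
$z(\varphi_k)=\sum_j\varphi_k(b_j)Pa_j$, and so
\[
\|z\|-\eps<T(z)=\sum_{k=1}^nf_k\big(z(\varphi_k)\big)
=\sum_{j=1}^mT(Pa_j,b_j)\leq(1+\eps)\sum_{j=1}^m\|Pa_j\|.
\]
Applying $I-P$ to the equation for $k=0$ gives
\[
1=\|u\|=\Big\|\sum_{j=1}^m\varphi_0(b_j)(a_j-Pa_j)\Big\|
\leq(1+\eps)\sum_{j=1}^m\|a_j-Pa_j\|.
\]
By \eqref{eq:L}, the sum of the two estimates yields
$\|z\|+1-\eps<(1+\eps)c$. As $\eps$ and $c$ were arbitrary, the lemma
follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be an $L$-embedded Banach space with the Daugavet property, of any
density character, and let $Y\neq\{0\}$ be a Banach space. If one of $X$,
$X^{**}$ and $Y$ has the MAP, then $X\pten Y$ has the Daugavet property.
\end{theorem}

\begin{proof}
As noted in Section~\ref{sec:notation}, $X$ or $Y$ has the MAP. Fix
$z\in S_{X\pten Y}$ and a slice $S=\{w\in B_{X\pten Y}:G(w)>1-\alpha\}$,
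where $\|G\|=1$ and, without loss of generality, $\alpha<1$. Choose
$y\in S_Y$ such that $f:=G(\cdot,y)\in X^*$ has norm greater than $1-\alpha$.
Proposition~\ref{prop:singular} gives $u\in S_Z$ with $u(f)=\|f\|$. By
Goldstine's theorem, $u$ is in the weak-star closure of
$A:=\{x\in B_X:f(x)>1-\alpha\}$. Since $x\otimes y\in S$ for all $x\in A$,
Lemma~\ref{lem:tensor} shows that $\sup_{w\in S}\|z+w\|\geq2$. Now
Theorem~\ref{thm:slices} applies.
\end{proof}

Preduals of real or complex $JBW^*$-triples are $L$-embedded (see \cite{bm}),
so \cite[Proposition 3.8]{rz} is a special case of Theorem~\ref{thm:main}.

\section{Further remarks and a question}\label{sec:remarks}

Proposition~\ref{prop:singular} also removes the restrictions on the density
character from \cite[Theorem 3.4]{rz} and \cite[Theorem 4.1]{lr}.

\begin{corollary}
If $X^{**}=X\oplus_1Z$, the following are equivalent:
\begin{enumerate}
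\item $X^*$ has the Daugavet property.
\item $X$ has the Daugavet property.
\item $B_Z$ is weak-star dense in $B_{X^{**}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) follows by taking adjoints, and (3)$\Rightarrow$(1) is
due to Becerra Guerrero and Mart\'{\i}n \cite[Theorem 2.2]{bm}. If (2) holds,
then $\sup_{u\in B_Z}u(f)=\|f\|$ for all $f\in X^*$ by
Proposition~\ref{prop:singular}, and (3) follows from the separation theorem.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds for complex scalars. One applies
Proposition~\ref{prop:singular} to the underlying real space, regards
$q(Y)\subseteq\mathbb C^{n+1}$ as a real space when choosing the points
$b_j$, and takes real parts in the inequalities.
\end{remark}

\begin{remark}
We did not need the characterisation \cite[Theorem 3.2]{rz}: a separable
space $X$ has the Daugavet property if and only if the $L$-orthogonal
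elements are weak-star dense in $B_{X^{**}}$. It too can be proved without
the ball topology. We claim no novelty for the following argument; compare
\cite[Lemma 2.12]{kssw} and \cite[Theorem 2.1]{djr}.

By \cite[Lemma 3]{shv}, if $X$ has the Daugavet property, then
$\sup_{x\in W}\|e+x\|=2$ for every $e\in S_X$ and every non-empty relatively
weakly open $W\subseteq B_X$. By Goldstine's theorem, the relatively
weak-star open sets
\[
\{u\in B_{X^{**}}:\|e+u\|>2-1/k\}\qquad(e\in S_X,\ k\in\mathbb N)
\]
are therefore dense in the compact space $B_{X^{**}}$. Let $e$ run through a
countable dense subset of $S_X$. Baire's theorem gives a weak-star dense set
of points $u\in B_{X^{**}}$ with $\|e+u\|=2$ for all $e\in S_X$. A functional
norming $e+u$ takes the value $1$ at both $e$ and $u$, so each such $u$ is
$L$-orthogonal. Conversely, if these elements are dense, the weak-star
closure of every slice of $B_X$ contains one. The condition of
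Theorem~\ref{thm:slices} then follows from the weak-star lower semicontinuity
of the norm.
\end{remark}

The MAP was used only to find the form $T$ in Lemma~\ref{lem:tensor}. It is
unnecessary when $X$ is the predual of a diffuse semifinite von Neumann
algebra \cite{qll}, but we do not know whether it is unnecessary in general.

\begin{question}
Can the approximation hypothesis be omitted from Theorem~\ref{thm:main}?
\end{question}

\end{document}
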